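\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,esint,hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{rk}[defn]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Li}{\mathscr{L}}

\title{Weak stability of Ricci expanders by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Deruelle and Lamm on the $L^\infty$ stability of positively curved Ricci expanders with quadratic curvature decay. An explicit scalar barrier replaces the heat kernel estimates.
\end{abstract}

\maketitle

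\section{Introduction}

We study the Ricci flow starting from a metric that is close to a positively curved expanding soliton in $L^\infty$ only. Deruelle and Lamm \cite{DL} proved that, in a suitable gauge, the flow exists for all time, is smooth for positive times and stays close to the soliton. Our aim is to derive their theorem from the scalar maximum principle.

An expanding gradient Ricci soliton is a complete manifold $(M^n,g_0)$, $n\geq2$, with a function $f$ such that
\[
\nabla^{2}f=\Ric(g_0)+\frac{g_0}{2}.
\]
It generates the Ricci flow $g_0(t):=(1+t)\varphi_t^*g_0$, $t>-1$, where $\varphi_t$ is the flow of $-\nabla f/(1+t)$ with $\varphi_0=\mathrm{Id}$. Examples with nonnegative curvature include the Gaussian soliton, Bryant's rotationally symmetric expanders \cite[Chap.~1]{Chow} and the expanders coming out of positively curved cones \cite{Der16}.

The DeTurck Ricci flow with background $g_0(t)$ is the system
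\begin{equation}\label{flow}
\partial_tg=\mathscr D(g,g_0(t)):=-2\Ric(g)+\Li_Vg,\qquad
V^k:=g^{ij}\left(\Gamma(g)^k_{ij}-\Gamma(g_0(t))^k_{ij}\right).
\end{equation}
The Banach space $X$ of \cite{DL} and the notion of weak solution are recalled in section \ref{sec-spaces}. We prove the following.

\begin{theo}\label{main}
Let $(M^n,g_0(t))_{t\geq0}$ be an expanding gradient Ricci soliton with nonnegative sectional curvature such that $|\Rm(g_0)|\leq C/(1+d_{g_0}^2(p,\cdot))$ for some $p\in M$ and $C>0$. There are constants $0<\epsilon<\delta$ with the following property. If $h_0$ is a symmetric $2$-tensor with $\|h_0\|_\infty:=\|h_0\|_{L^\infty(M,g_0)}\leq\epsilon$, then \eqref{flow} has a solution $g(t)=g_0(t)+h(t)$ defined for all $t>0$, with $h(t)\to h_0$ in $L^2_{loc}$ as $t\to0$. Moreover,
\begin{enumerate}
\item $g$ is analytic on $M\times(0,+\infty)$, and for all integers $\alpha,\beta\geq0$,
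\begin{equation}\label{main-est}
\sup_{M\times(0,+\infty)}\left|(t^{1/2}\nabla^{g_0(t)})^{\alpha}(t\partial_t)^{\beta}h\right|_{g_0(t)}\leq c_{\alpha,\beta}\|h_0\|_\infty;
\end{equation}
\item $\|h\|_X\leq c\|h_0\|_\infty<\delta$, and $h$ is the only weak solution with initial value $h_0$ such that $|h|_{g_0(t)}\leq\delta$. In particular, uniqueness holds in $B_X(g_0,\delta)$, hence in $B_X(g_0,\epsilon)$.
\end{enumerate}
\end{theo}

A positive curvature operator has positive sectional curvatures, so this contains \cite[Theorem 1.1]{DL}.

Let us explain the proof. The difficulty is to bound $h$ uniformly in time. The proof in \cite{DL} obtains Gaussian bounds for the heat kernel of the Lichnerowicz operator by a Moser iteration and Grigor'yan's method. It then uses interpolation and singular integrals to run the fixed point argument of Koch and Lamm \cite{KL}.

We use none of these tools. For the linearized flow, $|h|$ is a subsolution of $\partial_t-\Delta-\R$, where $\R$ is the scalar curvature. The bound $\R\leq C/(1+t)$ by itself allows polynomial growth, and this is the estimate recorded for the scalar operator in \cite[Proposition 5.1]{DL}. Our main observation is that this operator has a \emph{bounded} strict supersolution, namely
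\[
\phi=\Big(1+\frac Av+A^2e^{A^2-v}\Big)\circ\varphi_t,\qquad v=f+\frac n2,
\]
for a suitable constant $A$. It is strict enough to absorb all the nonlinear terms, so that $\sup_M|h|/\phi$ is nonincreasing along the flow \eqref{flow} itself. The rest of the proof needs no estimate for large times: Schauder theory on the scale $\sqrt t$ gives the derivative bounds, one integration by parts gives uniqueness and the bound in $X$, and the implicit function theorem gives analyticity.

We now describe earlier work and what we take from it. The maximum principle for small $C^0$ perturbations under the DeTurck flow goes back to Simon \cite{Sim} and to Schn\"urer, Schulze and Simon \cite{SSS}. The method of \cite{KL} was carried over to symmetric spaces by Bamler \cite{Bam}, to the product of an expander with a line by Lavoyer \cite{Lav}, and to short time existence on complete manifolds by Cai and Wang \cite{CW}. The closest later result is that of Chan, Lai and Lee \cite[Theorem 1.3]{CLL}. They prove $L^\infty$ stability around any Ricci flow with curvature operator bounded below, $|\Rm|\leq a/t$ and $\inj\geq\sqrt{t/a}$. A lower bound on the sectional curvature suffices there \cite{FLS}; see also \cite{CLavL} for almost weakly PIC1 curvature. We do not use these results, and we do not reach their generality, because our barrier is built from the potential function. What is new here is the proof.

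The two nonconstant terms of the barrier are known separately: $e^{-f}$ underlies the spectral estimates of \cite{Der15} and \cite{DL}, and negative powers of $v$ are standard barriers at infinity, see \cite{Der17}. The weight in our $L^2$ estimate is that of the $L^2$-lemma of Deruelle, Schulze and Simon \cite{DSS}. For analyticity we use Angenent's parameter trick \cite{Ang}, in the local form of \cite{EPS} and \cite{Shao}, together with Kotschwar's estimates \cite{Kot} for the background flow.

Sections \ref{sec-eq} and \ref{sec-spaces} set up the equation and the function spaces. Section \ref{sec-infty} contains the barrier and the $L^\infty$ estimate. Section \ref{sec-der} treats derivatives and smooth initial data, and section \ref{sec-L2} proves the $L^2$ estimate. Theorem \ref{main} is proved in section \ref{sec-proof}. Standard facts on solitons are collected in the appendix.

\section{The equation for the perturbation}\label{sec-eq}

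From now on the soliton is as in theorem \ref{main}. Norms, connections, curvatures and the measure $d\mu$ refer to $g_0(t)$. The constants $c,C$ depend only on the soliton unless otherwise indicated. The number $\delta\in(0,1/4]$ will be decreased finitely many times, and $c,C$ do not depend on it. Since the sectional curvature is nonnegative, $|\Rm|\leq C\R$.

Let $g=g_0(t)+h$ with $|h|\leq1/2$, so that $g^{-1}\geq\frac12g_0(t)^{-1}$. In a $g_0(t)$-orthonormal frame, with the convention $\Ric_{ij}=\Rm_{ikkj}$, Shi's formula \cite[Lemma 2.1]{Shi} reads
\[
\mathscr D(g,g_0(t))_{ij}=g^{ab}\nabla_a\nabla_bg_{ij}-g^{kl}g_{ip}\Rm_{jklp}-g^{kl}g_{jp}\Rm_{iklp}+(g^{-1}*g^{-1}*\nabla g*\nabla g)_{ij}.
\]
Set $\Rm(h)_{ij}:=\Rm_{iklj}h_{kl}$ and $D_th:=\partial_th+\Ric\circ h+h\circ\Ric$. Then $\partial_t|h|^2=2\langle D_th,h\rangle$. Since $g^{-1}=g_0(t)^{-1}-h+g^{-1}*h*h$, the flow \eqref{flow} becomes
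\begin{equation}\label{eq-h}
\begin{split}
D_th&=g^{ab}\nabla_a\nabla_bh+2\Rm(h)+Q(h),\\
Q(h)&=g^{-1}*g^{-1}*\nabla h*\nabla h+g^{-1}*h*h*\Rm.
\end{split}
\end{equation}
In particular $|Q(h)|\leq C(|\nabla h|^2+\R|h|^2)$. The divergence form of \eqref{eq-h} is
\begin{equation}\label{eq-div}
D_th=\nabla_a(g^{ab}\nabla_bh)+S(h),\qquad S(h):=2\Rm(h)+Q(h)-(\nabla_ag^{ab})\nabla_bh.
\end{equation}
If $|h_1|,|h_2|\leq1/2$, $w:=h_1-h_2$ and $q^2:=|\nabla h_1|^2+|\nabla h_2|^2$, then
\begin{equation}\label{S-est}
|S(h_i)|\leq C(q^2+\R),\qquad |S(h_1)-S(h_2)|\leq C\left(q|\nabla w|+q^2|w|+\R|w|\right).
\end{equation}

\begin{rk}
The formula printed for $V$ in \cite{DL} is the linearization at $g_0(t)$ of the DeTurck field in \eqref{flow}. The system written out in section 2 of that paper, for which the theorem is proved there, is \eqref{eq-div}.
\end{rk}

We need one algebraic inequality, which also appears in \cite[section 5.4]{DL}. Diagonalize $h$, with eigenvalues $\lambda_i$, and let $K_{ij}\geq0$ be the sectional curvatures of the coordinate planes. Then
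\begin{equation}\label{alg}
2\langle\Rm(h),h\rangle=2\sum_{i\neq j}K_{ij}\lambda_i\lambda_j\leq\sum_{i\neq j}K_{ij}(\lambda_i^2+\lambda_j^2)\leq\R|h|^2.
\end{equation}

\section{Function spaces}\label{sec-spaces}

Let $P(x,r):=\{(y,t):0<t\leq r^2,\ y\in B_{g_0(t)}(x,r)\}$. The norm of $X$ is
\[
\|h\|_X:=\sup|h|+\sup_{x\in M,\,r>0}\bigg\{r\Big(\fint_{P(x,r)}|\nabla h|^2\Big)^{\frac12}+\Big(\fint_{P(x,r)\setminus P(x,r/\sqrt2)}|\sqrt t\,\nabla h|^{n+4}\Big)^{\frac1{n+4}}\bigg\},
\]
and $B_X(g_0,\delta)$ is the set of all $g_0(t)+h(t)$ with $\|h\|_X<\delta$.

A \emph{weak solution} on $[0,T)$ with initial value $h_0$ is a tensor $h$, with $|h|\leq1/2$ and $\nabla h\in L^2_{loc}(M\times[0,T))$, that satisfies \eqref{eq-div} and $h(0)=h_0$ in the sense of distributions. Every solution in $B_X(g_0,\delta)$ is a weak solution, including one given by Duhamel's formula as in \cite{DL}.

We also use the classical linear theory. Consider a Ricci flow on $M\times[t_1,t_2]$ of bounded geometry: the curvature and all its derivatives are bounded, and the injectivity radius is bounded below. Fix $\gamma\in(0,1)$. Let $\|\cdot\|_r$ be the norm of the parabolic H\"older space $C^r(M\times[t_1,t_2])$, taken uniformly over normal charts of a fixed small radius. One time derivative counts as two space derivatives, and $\|\cdot\|_0$ is the supremum norm. Let
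\[
\mathscr Pu=\partial_tu-a^{ij}\nabla_i\nabla_ju-b*\nabla u-e*u
\]
act on symmetric $2$-tensors, with $(a^{ij})$ uniformly positive definite. The following facts are standard, see \cite[Chap.~IV, VII]{LSU}, \cite[Chap.~8, 9]{Kry} and, for manifolds, \cite{Ama}.
\begin{enumerate}
\item[(S1)] If $a,b,e\in C^\gamma$, then $u\mapsto(\mathscr Pu,u(t_1))$ is an isomorphism from $C^{2+\gamma}$ onto $C^\gamma\times C^{2+\gamma}(M)$.
\item[(S2)] If $u\in C^{2+\gamma}$, if $a,b,e,\mathscr Pu\in C^{k+\gamma}$ and if $t_1<t'<t_2$, then $u\in C^{k+2+\gamma}(M\times[t',t_2])$, with norm at most $C(\|\mathscr Pu\|_{k+\gamma}+\|u\|_0)$.
\item[(S3)] For $0\leq r\leq2+\gamma$, one has $\|u\|_r\leq C\|u\|_0^{1-r/(2+\gamma)}\|u\|_{2+\gamma}^{r/(2+\gamma)}$.
\end{enumerate}
The constants depend only on the exponents, the time intervals, the ellipticity, and the bounds on the geometry and the coefficients. A \emph{classical solution} on $[0,T]$ is a solution of \eqref{eq-h} in $C^{2+\gamma}(M\times[0,T])$.

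\section{The \texorpdfstring{$L^\infty$}{L-infinity} estimate}\label{sec-infty}

Normalize $f$ by $|\nabla f|^2+\R=f$ and put $v:=f+n/2$. By lemma \ref{soliton}, on $(M,g_0)$,
\begin{equation}\label{v}
\Delta v+|\nabla v|^2=v,\qquad|\nabla v|^2+\R=v-\frac n2,\qquad|\nabla^2v|\leq C,\qquad0\leq\R\leq\frac Kv,
\end{equation}
for some constant $K$. In particular $v\geq1$ and $|\nabla v|^2\leq v$.

\begin{lemma}[Barrier]\label{barrier}
There are a constant $\Lambda$ and a smooth function $\phi:M\times[0,+\infty)\to[1,\Lambda]$ such that
\begin{equation}\label{strict}
\omega:=(\partial_t-\Delta-\R)\phi\geq c\left(\R+|\nabla\phi|^2+|\nabla^2\phi|\right).
\end{equation}
\end{lemma}

\begin{proof}
On $(M,g_0)$, let $\mathscr H:=-\Delta-\nabla_{\nabla v}-\R$. By \eqref{v},
\begin{align*}
\mathscr H(1)&=-\R\geq-\frac Kv,\\
\mathscr H\Big(\frac1v\Big)&=\frac1v-\frac{2|\nabla v|^2}{v^3}-\frac{\R}{v}\geq\frac1v-\frac{K+2}{v^2},\\
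\mathscr H(e^{-v})&=(v-|\nabla v|^2-\R)e^{-v}=\frac n2e^{-v}\geq e^{-v}.
\end{align*}
Let $A:=K+2$ and $\psi:=1+A/v+A^2e^{A^2-v}$. Then $\psi$ is bounded, $\psi\geq1$, and
\[
\mathscr H\psi\geq\frac2v-\frac{A^2}{v^2}+A^2e^{A^2-v}\geq\frac1v.
\]
Indeed, $A^2/v^2$ is at most $1/v$ where $v\geq A^2$, and at most $A^2e^{A^2-v}$ where $1\leq v\leq A^2$. The first two derivatives of $\psi$ as a function of $v$ are $O(v^{-2})$, so \eqref{v} also gives $\R+|\nabla\psi|^2+|\nabla^2\psi|\leq C/v$.

Set $\phi:=\psi\circ\varphi_t$. At $t=0$ we have $\omega=\mathscr H\psi$, and \eqref{strict} holds. At time $t$, both sides of \eqref{strict} are obtained from their values at time $0$ by composing with $\varphi_t$ and dividing by $1+t$.
\end{proof}

\begin{prop}[$L^\infty$ estimate]\label{C0}
If $\delta$ is small, every classical solution on $[0,T]$ with $|h|\leq\delta$ satisfies $|h|\leq\Lambda\|h(0)\|_\infty$.
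\end{prop}

\begin{proof}
Put $k:=h/\phi$, $\Box:=g^{ab}\nabla_a\nabla_b$ and $W^b:=2g^{ab}\nabla_a\log\phi$. By \eqref{eq-h},
\[
(D_t-\Box-\nabla_W)k=-\frac{(\partial_t-\Box)\phi}{\phi}\,k+2\Rm(k)+\frac{Q(h)}{\phi}.
\]
Since $|h|\leq\delta$ and $\nabla h=\phi\nabla k+\nabla\phi\otimes k$, with $\phi\geq1$,
\[
|(\Box-\Delta)\phi|\leq C\delta|\nabla^2\phi|,\qquad
\frac{|Q(h)||k|}{\phi}\leq C\delta\left(|\nabla k|^2+(|\nabla\phi|^2+\R)|k|^2\right).
\]
Take the inner product with $k$ and use \eqref{alg}, then \eqref{strict}:
\begin{align*}
\frac12(\partial_t-\Box-\nabla_W)|k|^2
&\leq-\Big(\frac12-C\delta\Big)|\nabla k|^2-\frac\omega\phi|k|^2+C\delta\left(\R+|\nabla\phi|^2+|\nabla^2\phi|\right)|k|^2\\
&\leq-\Big(\frac12-C\delta\Big)|\nabla k|^2-\Big(\frac1\Lambda-C\delta\Big)\omega|k|^2.
\end{align*}
This is nonpositive if $\delta$ is small.

The maximum principle applies in the usual way. The field $W$ is bounded. The function $\rho:=\log(v\circ\varphi_t)\geq0$ is proper on $M\times[0,T]$, and $\partial_t\rho$, $\nabla\rho$, $\nabla^2\rho$ are bounded by \eqref{v}. So for $B$ large and any $\theta>0$, the function $|k|^2-\theta(\rho+Bt)$ is a strict subsolution that attains its maximum, necessarily at $t=0$. Letting $\theta\to0$ gives $|k|\leq\|k(0)\|_\infty\leq\|h(0)\|_\infty$.
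\end{proof}

\section{Estimates on the derivatives}\label{sec-der}

Write \eqref{eq-h} as
\[
(\partial_t-L_t)h=\mathscr N(h):=(g^{ab}-g_0(t)^{ab})\nabla_a\nabla_bh+Q(h),
\]
where $L_th:=\Delta h+2\Rm(h)-\Ric\circ h-h\circ\Ric$ is the Lichnerowicz operator. On a background of bounded geometry, if $|h|\leq1/2$, the product rule and (S3) give
\begin{equation}\label{tame}
\begin{split}
\|\mathscr N(h)\|_\gamma&\leq C\left(\|h\|_0\|h\|_{2+\gamma}+\|h\|_\gamma\|h\|_2+\|h\|_1\|h\|_{1+\gamma}+\|h\|_\gamma\|h\|_1^2\right)\\
&\leq C\|h\|_0\|h\|_{2+\gamma}.
\end{split}
\end{equation}

\begin{prop}\label{der}
If $\delta$ is small, every classical solution on $[0,T]$ with $m:=\sup|h|\leq\delta$ is smooth for $t>0$ and satisfies $|(t^{1/2}\nabla)^\alpha(t\partial_t)^\beta h|\leq c_{\alpha,\beta}m$, with $c_{\alpha,\beta}$ independent of $T$.
\end{prop}

\begin{proof}
For $0<\tau\leq T$, the tensor $h_\tau(s):=\tau^{-1}h(\tau s)$ solves \eqref{eq-h} with background $\tau^{-1}g_0(\tau s)$. By lemma \ref{soliton}, these backgrounds have bounded geometry for $s\in[1/4,1]$, uniformly in $\tau$. Let $N(\tau)$ be the $C^{2+\gamma}$ norm of $h_\tau$ on $M\times[1/2,1]$. The $C^{2+\gamma}$ norm of $h_\tau$ on $M\times[1/4,1]$ is at most $C(N(\tau)+N(\tau/2))$. Hence (S2) and \eqref{tame} give
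\[
N(\tau)\leq Cm+C\delta\left(N(\tau)+N(\tau/2)\right).
\]
As $h$ is classical, $\sup_\tau N(\tau)$ is finite. If $C\delta\leq1/4$, it follows that $\sup_\tau N(\tau)\leq2Cm$.

Now read \eqref{eq-h} as a linear equation $\mathscr Ph_\tau=0$, with coefficients that depend smoothly on $h_\tau$ and $\nabla h_\tau$. A uniform bound on the $h_\tau$ in $C^{k+2+\gamma}$ bounds these coefficients in $C^{k+1+\gamma}$, and (S2) then bounds the $h_\tau$ in $C^{k+3+\gamma}$ by $C_km$. By induction, every derivative of $h_\tau$ at $s=1$ is bounded by a multiple of $m$, which is the claim.
\end{proof}

\begin{prop}\label{smooth}
If $\delta$ is small, then for every $T\geq1$ and every smooth compactly supported $h_0$ with $\|h_0\|_\infty\leq\delta/(2\Lambda)$, there is a classical solution on $[0,T]$ with $h(0)=h_0$ and $|h|\leq\Lambda\|h_0\|_\infty$.
\end{prop}

\begin{proof}
Let $J$ be the set of $\sigma\in[0,1]$ for which there is a classical solution on $[0,T]$ with $h(0)=\sigma h_0$ and $|h|\leq\delta$. Then $0\in J$. By proposition \ref{C0}, each such solution satisfies $|h|\leq\Lambda\|h_0\|_\infty\leq\delta/2$. Since (S1) applies to the linearization of \eqref{eq-h} at $h$, the inverse function theorem shows that $J$ is open.

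On $M\times[0,1]$, (S1) and \eqref{tame} give
\[
\|h\|_{2+\gamma}\leq C\|h_0\|_{C^{2+\gamma}(M)}+C\delta\|h\|_{2+\gamma},
\]
and the last term is absorbed if $\delta$ is small. On $M\times[1/2,T]$, proposition \ref{der} applies. So these solutions are bounded in $C^{2+\gamma}(M\times[0,T])$ independently of $\sigma$, and $J$ is closed by the Arzel\`a--Ascoli theorem. Hence $1\in J$.
\end{proof}

\section{The \texorpdfstring{$L^2$}{L2} estimate}\label{sec-L2}

The next lemma adapts the $L^2$-lemma of \cite{DSS} to weak solutions on a curved background.

\begin{lemma}[$L^2$ estimate]\label{L2}
Assume that $\delta$ is small. Let $h_1,h_2$ be weak solutions with $|h_i|\leq\delta$, let $w:=h_1-h_2$, and let $\eta\geq0$ be a compactly supported Lipschitz function on $M$. Then, for almost every $t$,
\begin{multline}\label{local-L2}
\int_M\eta^2|w(t)|^2d\mu+\int_0^t\!\!\int_M\eta^2|\nabla w|^2d\mu\,ds\\
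\leq C\int_M\eta^2|w(0)|^2d\mu+C\int_0^t\!\!\int_M\left(|\nabla\eta|^2+\R\eta^2\right)|w|^2d\mu\,ds.
\end{multline}
\end{lemma}

\begin{proof}
Let $g_i:=g_0(t)+h_i$, let $q$ be as in \eqref{S-est}, and set
\[
\Phi:=1+\delta^{-1}\left(|h_1|^2+|h_2|^2\right),\qquad E(t):=\int_M\eta^2\Phi|w|^2d\mu.
\]
Since $\delta^{-1}|h_i|\leq1$, we have $1\leq\Phi\leq2$ and $|\nabla\Phi|\leq Cq$. Since $\partial_td\mu=-\R\,d\mu\leq0$,
\begin{equation}\label{chain}
E'\leq2\int_M\langle D_tw,\eta^2\Phi w\rangle\,d\mu+\frac2\delta\sum_{i=1}^2\int_M\langle D_th_i,\eta^2|w|^2h_i\rangle\,d\mu=:I_1+I_2,
\end{equation}
where the pairings are defined through \eqref{eq-div}, by integration by parts.

For weak solutions, \eqref{chain} holds after integration from $0$ to almost every $t$. To see this, use a partition of unity. In a chart, $u=(h_1,h_2)$ is bounded, lies in $L^2_tH^1_x$, and satisfies $\partial_tu=\operatorname{div}F+G$ with $F\in L^2$ and $G\in L^1$. Its spatial mollifications are absolutely continuous in $t$ and start from the mollifications of $u(0)$, so the chain rule applies to them. They converge to $u$ in $L^2_tH^1_x$ and boundedly almost everywhere, which allows one to pass to the limit.

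The difference $w$ solves
\[
D_tw=\nabla_a\left(g_1^{ab}\nabla_bw+(g_1^{ab}-g_2^{ab})\nabla_bh_2\right)+S(h_1)-S(h_2),
\]
and $|g_1^{-1}-g_2^{-1}|\leq C|w|$. Put
\[
\mathscr E:=\left(\eta|\nabla w|+\eta q|w|\right)\left(\eta q|w|+|\nabla\eta||w|\right)+\R\eta^2|w|^2.
\]
Using \eqref{S-est}, $g_i^{-1}\geq\frac12g_0(t)^{-1}$ and $\delta^{-1}|h_i|\leq1$, we obtain
\[
I_1\leq\int_M\left(-\eta^2|\nabla w|^2+C\mathscr E\right)d\mu,\qquad
I_2\leq\int_M\left(-\delta^{-1}\eta^2q^2|w|^2+C\mathscr E\right)d\mu.
\]
By Young's inequality,
\[
E'+\frac12\int_M\eta^2|\nabla w|^2d\mu\leq\int_M\left((C-\delta^{-1})\eta^2q^2|w|^2+C(|\nabla\eta|^2+\R\eta^2)|w|^2\right)d\mu.
\]
Choose $\delta\leq1/C$ and integrate in time.
\end{proof}

Let $\eta_0:=e^{-d_{g_0}(p,\cdot)}$. It is square integrable by lemma \ref{soliton}, and $|\nabla\eta_0|^2+\R\eta_0^2\leq C(T)\eta_0^2$ for $t\in[0,T]$. Apply \eqref{local-L2} to $\eta=(\eta_0-1/j)_+$, let $j\to+\infty$ and use Gronwall's inequality. This gives
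\begin{equation}\label{global-L2}
\operatorname*{ess\,sup}_{t\leq T}\int_M\eta_0^2|w(t)|^2d\mu+\int_0^T\!\!\int_M\eta_0^2|\nabla w|^2d\mu\,dt\leq C(T)\int_M\eta_0^2|w(0)|^2d\mu.
\end{equation}

\section{Proof of the main theorem}\label{sec-proof}

Fix $\delta$ so that the results of sections \ref{sec-infty}--\ref{sec-L2} hold, and let $\epsilon\leq\delta/(4\Lambda)$.

\subsection{Existence and uniqueness}
Choose smooth compactly supported tensors $h_{0,j}$ that converge to $h_0$ almost everywhere, with $\|h_{0,j}\|_\infty\leq2\|h_0\|_\infty$. Proposition \ref{smooth} gives classical solutions $h_j$ on $[0,j]$ with $h_j(0)=h_{0,j}$ and $|h_j|\leq2\Lambda\|h_0\|_\infty\leq\delta$.

By \eqref{global-L2}, the sequence $(h_j)$ is Cauchy in $C([0,T];L^2_{loc})$ and in $L^2(0,T;H^1_{loc})$ for every $T$. Its limit $h$ is therefore a weak solution, and $h(t)\to h_0$ in $L^2_{loc}$. By proposition \ref{der}, the convergence is locally smooth for $t>0$ and $h$ satisfies \eqref{main-est}. By \eqref{global-L2} again, any weak solution with initial value $h_0$ that is bounded by $\delta$ equals $h$.

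\subsection{The bound in $X$}
The first and third terms of $\|h\|_X$ are bounded by \eqref{main-est}. For the second, fix $x$ and $r$, and let
\[
\eta:=\min\left\{1,\left(2-r^{-1}d_{g_0(r^2)}(x,\cdot)\right)_+\right\},\qquad\Omega:=B_{g_0(r^2)}(x,2r).
\]
For $t\leq r^2$ we have $g_0(t)\geq g_0(r^2)$, so $|\nabla\eta|\leq1/r$ and $\eta=1$ on $B_{g_0(t)}(x,r)$. Since $\partial_td\mu=-\R\,d\mu$, both $\vol_{g_0(t)}\Omega$ and $\int_0^{r^2}\!\int_\Omega\R\,d\mu\,dt$ are at most $\vol_{g_0}\Omega$. Lemma \ref{L2}, with $h_1=h$ and $h_2=0$, thus gives
\[
\int_{P(x,r)}|\nabla h|^2d\mu\,dt\leq C\|h_0\|_\infty^2\vol_{g_0}\Omega.
\]
By lemma \ref{soliton}, $\Omega\subset B_{g_0}(x,Cr)$ has volume at most $Cr^n$, while $P(x,r)$ has measure at least $cr^{n+2}$. Hence $\|h\|_X\leq C\|h_0\|_\infty$, and we decrease $\epsilon$ so that $C\epsilon<\delta$.

\subsection{Analyticity}
We use two published facts about a complete Ricci flow with bounded curvature on a time interval $[0,T]$. For $t>0$ the metric is analytic in normal coordinates (\cite{Ban}, \cite[Corollary 5]{Kot}). Moreover, the $(3,1)$ curvature tensor satisfies
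\[
t^{k/2+l}|\nabla^k\partial_t^l\Rm|\leq C_0^{k+l+1}(k+l)!\qquad\text{for all }k,l\geq0,
\]
with $C_0$ depending only on $n$, $T$ and the curvature bound \cite[Theorem 3]{Kot}.

Apply these facts to $(g_0(t))_{t\geq-1/2}$. The normal charts of $g_0$ form an analytic atlas in which $g_0$ is analytic. So is $f$, because $\Delta f=\R+n/2$. Hence $\varphi_t$ and $g_0(t)$ are analytic in $(x,t)$. Now fix $x_0\in M$ and $t_0>0$, and let $I:=[t_0/2,2t_0]$. Since $\partial_tg_0=-2\Ric$, the second fact gives
\begin{equation}\label{time-an}
\|\partial_t^lg_0\|_{C^{2+\gamma}(M\times I)}\leq C(t_0)^{l+1}\,l!\qquad\text{for all }l\geq0.
\end{equation}

Choose an analytic chart around $x_0$, a smooth function $\chi$ compactly supported in it with $\chi=1$ near $x_0$, and a smooth function $\zeta$ compactly supported in the interior of $I$ with $\zeta(t_0)=1$. For small $z=(\xi,\lambda)\in\mathbb R^n\times\mathbb R$, define
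\[
\Theta_t(x):=x+\zeta(t)\chi(x)\xi,\qquad s(t):=t+\lambda\zeta(t),\qquad Z^z:=(d\Theta_t)^{-1}\partial_t\Theta_t,
\]
where $\Theta_t$ is the identity outside the chart. Set $g^z(t):=\Theta_t^*g(s(t))$ and $g_0^z(t):=\Theta_t^*g_0(s(t))$. Because $\mathscr D$ commutes with diffeomorphisms, $\mathscr F(z,g^z)=0$, where
\[
\mathscr F(z,u):=\Big(\partial_tu-s'\,\mathscr D(u,g_0^z)-\Li_{Z^z}u,\ u(t_0/2)-g(t_0/2)\Big).
\]

We claim that $\mathscr F$ is analytic from a neighborhood of $(0,g)$ in $\mathbb R^{n+1}\times C^{2+\gamma}(M\times I)$ to $C^\gamma(M\times I)\times C^{2+\gamma}(M)$. Indeed, $s'$ and $Z^z$ depend analytically on $z$. The map $z\mapsto g_0^z\in C^{2+\gamma}$ is analytic by Taylor's formula. Its series converges near the support of $\chi$ because $g_0$ is analytic in $(x,t)$, and elsewhere by \eqref{time-an}. Finally, in each chart $\mathscr D(u,\bar u)$ is a universal polynomial in $u$, $\bar u$, their inverses and their first two spatial derivatives. This proves the claim.

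The derivative $\partial_u\mathscr F(0,g)$ is an isomorphism by (S1), with $a^{ij}=g^{ij}$. By the analytic implicit function theorem, the zeros of $\mathscr F$ near $(0,g)$ form the graph of an analytic map $z\mapsto u^z$. All derivatives of $g$ are bounded on $M\times I$, so $g^z\to g$ in $C^{2+\gamma}$ as $z\to0$. Thus $g^z=u^z$ for small $z$, and
\[
g_{ij}(x_0+\xi,t_0+\lambda)=g^z_{ij}(x_0,t_0)
\]
is analytic in $(\xi,\lambda)$. This completes the proof of theorem \ref{main}.\qed

\appendix

\section{Soliton equations}

\begin{lemma}\label{soliton}
Let $(M^n,g_0,f)$ be as in theorem \ref{main}. After adding a constant to $f$, the function $v=f+n/2$ is proper and satisfies \eqref{v}. Moreover, for $t\geq0$, $k\geq0$, $x\in M$ and $r>0$:
\begin{enumerate}
\item $cr^n\leq\vol_{g_0(t)}B_{g_0(t)}(x,r)\leq Cr^n$;
\item $|\nabla^k\Rm(g_0(t))|\leq C_k(1+t)^{-1-k/2}$ and $\inj(g_0(t))\geq c\sqrt{1+t}$;
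\item $g_0(t)$ is nonincreasing in $t$, and $d_{g_0}\leq d_{g_0(t)}+C\sqrt t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace of the soliton equation is $\Delta f=\R+n/2$. Its divergence gives $\nabla\R=-2\Ric(\nabla f)$, so $|\nabla f|^2+\R-f$ is a constant, which we normalize to $0$. This yields the two identities in \eqref{v}. Since $\frac12g_0\leq\nabla^2v\leq Cg_0$, the function $v$ is proper and $v\leq C(1+d_{g_0}^2(p,\cdot))$. The curvature decay then gives $\R\leq K/v$.

By self-similarity it suffices to prove (1) and (2) at $t=0$. For (1) we argue as in \cite{CN}. Let $\mathcal V(r):=\vol B(p,r)$. From $|\nabla f|^2\leq f$ we get $|\nabla f|\leq r/2+C$ on $B(p,r)$, so for almost every $r$,
\[
\frac n2\mathcal V(r)\leq\int_{B(p,r)}\Delta f\,d\mu\leq\Big(\frac r2+C\Big)\mathcal V'(r).
\]
Hence $\mathcal V(r)/(r+2C)^n$ is nondecreasing, and (1) follows from the Bishop--Gromov theorem. The curvature bounds in (2) are Shi's estimates \cite{Shi} on the time interval $[-1/2,0]$. The injectivity radius bound follows from (1) and the curvature bound, by \cite{CGT}.

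For (3), recall Hamilton's estimate \cite[section 17]{Ham}: along a complete Ricci flow with $0\leq\Ric\leq\kappa$, distances decrease at a rate at most $C(n)\sqrt\kappa$. Integrate this with $\kappa=C/(1+t)$.
\end{proof}

\end{document}
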